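\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\pf}{\noindent{\bf\em Proof. }}

\title{Completeness of Gram-Determinant Dark Solitons in the Generally Coupled Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A converse to the $N$-dark-dark soliton formula is proved for the integrable coupled NLS equations, with any number of components and any signs of the nonlinearities. Consider a smooth, exponentially localized solution with bounded derivatives, on plane waves with distinct wavenumbers. If its intensities never exceed the background, or more generally if their deviations from it stay bounded in $L^1$, then it is given by a finite, positive definite Gram determinant. No smallness or spectral assumption is needed. The determinants that occur are more general than those of Ohta, Wang and Yang, and this cannot be avoided: two components with mixed nonlinearities support bound states of arbitrarily many dark-dark solitons which remain strictly dark for all $x$ and $t$.
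\end{abstract}

\section{Introduction}

Coupled nonlinear Schr\"odinger (NLS) equations describe interacting wave packets in optical fibers, on water surfaces and in mixtures of Bose-Einstein condensates. They are integrable when every component feels the same potential \cite{Manakov}, whether the individual nonlinearities are focusing or defocusing. On a plane-wave background their basic excitations are dark solitons, which are traveling dips in intensity. These were found for one component in \cite{ZS}, and early two-component examples appear in \cite{RL,SK}.

Ohta, Wang and Yang \cite{OWY} obtained the general $N$-dark-dark soliton of the two-component system as a ratio of Gram determinants. They showed that mixed nonlinearities allow two such solitons to form a bound state, and that their formula never binds three. The same limit was found by dressing in \cite{ABS}. Formulae for any number of components are given in \cite{Kalla,LZG1,Feng}, and an earlier algebro-geometric construction in \cite{DMKM}. Breathers on the same backgrounds are constructed in \cite{Tsuchida,LZG2}. In particular, \cite{LZG2} classifies the regular solutions produced by the Darboux transformation in the mixed case, and describes collisions of a dark soliton with a breather of different velocity.

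All these works construct solutions. They do not tell whether a solution of the differential equations which happens to be dark must be one of those constructed. Inverse scattering and long-time asymptotics have been developed for components that share one wavenumber \cite{PAB,BKP,GZW,ZGXJ}, but in that case the solitons of \cite{OWY} reduce to scalar ones. With distinct wavenumbers even a defocusing background has unstable modes \cite{FMMW,AB}, and we know of no asymptotic theory that would answer the question. Converse theorems of this type exist for KdV-type equations on a zero background \cite{MM,Friederich}. They assume closeness to solitons, or they rest on a soliton resolution theorem.

In this paper we prove such a converse for the coupled NLS equations. Every localized solution which stays below its background is a finite Gram determinant solution (Theorem \ref{T2}). In fact a uniform $L^1$ bound on the deviation of the intensities is enough. For two components, the result is the $N$-dark-dark soliton of \cite{OWY} unless the determinant contains breathers. One might expect darkness to rule out breathers, because their tails oscillate about the background. This is false. A wide dark soliton can conceal the tails of any number of breathers that travel with it, each of which looks like a narrow dark soliton. We thereby obtain everywhere-dark bound states with any number of dips (Theorem \ref{T3}). To our knowledge both theorems are new.

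We should say which tools are borrowed. The solution formula in Theorem \ref{T1} is a case of the binary Darboux transformation with a matrix parameter \cite{MS,Sakhnovich}. The proof of completeness uses an interaction Morawetz identity in the manner of \cite{PV}, the eigenfunctions of Beals and Coifman \cite{BC}, and the realization theorem of \cite{AG}. Radiation in unstable modes is excluded by the exponential growth of its scattering data, a growth pointed out for the scalar equation in \cite{BF}. Radiation in stable modes is excluded by a nonlinear version of the idea behind the Beurling-Helson theorem \cite{BH}: a Fourier transform of a measure of bounded mass cannot carry an arbitrarily large nonlinear phase.

\section{The Gram-determinant solutions}

We study the system
\begin{equation}\label{nls}
iu_{j,t}=u_{j,xx}+\Big(\sum_{k=1}^M\delta_k|u_k|^2\Big)u_j,\qquad \delta_k=\pm1,\quad j=1,\dots,M.
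\end{equation}
Fix amplitudes $\mu_j\ne0$ and \emph{distinct} real wavenumbers $c_j$. Put $\kappa_j=\delta_j|\mu_j|^2/2$ and
\[
u_j=\mu_je^{i[c_jx-(2\sum_k\kappa_k-c_j^2)t]}\,w_j .
\]
Then (\ref{nls}) becomes
\begin{equation}\label{w}
iw_{j,t}=w_{j,xx}+2ic_jw_{j,x}+Ww_j,\qquad W=2\sum_k\kappa_k(|w_k|^2-1).
\end{equation}
We use the notation
\[
Q(p)=p+\sum_j\frac{\kappa_j}{p-ic_j},\qquad \theta(p)=px-ip^2t,\qquad e_j=e^{\theta(ic_j)},\qquad U_j=e_jw_j .
\]
The $M+1$ solutions of $Q(p)=\lambda$ are called the \emph{roots at $\lambda$}. None of them equals $ic_j$. As $\lambda\to\infty$, one root is $\lambda+O(1/\lambda)$ and the others are $ic_j+O(1/\lambda)$. Since the $p$-sphere is connected, any root can be continued analytically to the large one. Note also that $Q(-\bar p)=-\overline{Q(p)}$.

For rows of functions $f,g$, let $\langle f,g\rangle=f^*g\,dx-i(f^*g_x-f_x^*g)\,dt$, where $*$ is the conjugate transpose. This form is closed when $f$ and $g$ solve one Schr\"odinger equation with a real potential. The Lax system of (\ref{w}) is
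\begin{equation}\label{lax}
i\psi_t=\psi_{xx}+W\psi,\qquad d\omega_j=\langle U_j,\psi\rangle,\qquad \psi_x+\sum_j\kappa_jU_j\omega_j=\lambda\psi .
\end{equation}
For $y=(\psi,e_1\omega_1,\dots,e_M\omega_M)^T$ it takes the form of a compatible pair
\[
y_x=A_wy,\quad y_t=B_wy,\qquad
A_w(\lambda)=\begin{pmatrix}\lambda&(-\kappa_jw_j)_j\\ (\bar w_j)_j&\diag(ic_j)\end{pmatrix},
\]
where $B_w$ is polynomial in $\lambda$, $w$, $w_x$ and their conjugate fields. With $H=\diag(1,\kappa_1,\dots,\kappa_M)$ we have
\begin{equation}\label{sym}
A_w(-\bar\lambda)^*H+HA_w(\lambda)=0 .
\end{equation}
On the background $w\equiv1$ we write $A$ for $A_w$. Its eigenvalues are the roots at $\lambda$, its eigenvectors are $v(p)=(1,(p-ic_1)^{-1},\dots,(p-ic_M)^{-1})^T$, and $B_1=-iA^2$.

A \emph{Darboux matrix} of $w$ is a matrix $G(x,t,\lambda)$, rational in $\lambda$ and equal to $I$ at $\lambda=\infty$, which maps background solutions $y$ to solutions for $w$. If $\Psi$ is the fundamental solution for $w$ with $\Psi(0,0,\lambda)=I$, this means
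\begin{equation}\label{GPsi}
G(x,t,\lambda)=\Psi(x,t,\lambda)\,G(0,0,\lambda)\,e^{-xA+itA^2}.
\end{equation}
The following lemma is known \cite{MS,Sakhnovich}. We include the verification.

\begin{Lemma}\label{L1}
Let $\Lambda$ be an $N\times N$ matrix. Let the rows $\varphi,\chi_1,\dots,\chi_M$ solve (\ref{lax}) for $w\equiv1$, in place of $\psi,\omega_1,\dots,\omega_M$ and with $\lambda\psi$ replaced by $\varphi\Lambda$. Let $\Pi$ have the rows $\varphi,e_1\chi_1,\dots,e_M\chi_M$. Suppose that $S=S^*$, that $dS=\langle\varphi,\varphi\rangle$, and that
\begin{equation}\label{lyap}
\Lambda^*S+S\Lambda=\Pi^*H\Pi
\end{equation}
at one point. Then (\ref{lyap}) holds everywhere. Where $\det S\neq0$, the functions $U_j=e_j-\varphi S^{-1}\chi_j^*$ give a solution of (\ref{w}) with $W=2\partial_x^2\log|\det S|$ and with Darboux matrix
\begin{equation}\label{G}
G=I-\Pi S^{-1}(\lambda+\Lambda^*)^{-1}\Pi^*H .
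\end{equation}
\end{Lemma}

\pf For two background solutions with parameters $\Lambda_1,\Lambda_2$, differentiation gives $d(\Pi_1^*H\Pi_2)=\Lambda_1^*\langle\varphi_1,\varphi_2\rangle+\langle\varphi_1,\varphi_2\rangle\Lambda_2$. Hence (\ref{lyap}) persists. Also, for a background solution $y$, the column $\Omega=(\lambda+\Lambda^*)^{-1}\Pi^*Hy$ satisfies $d\Omega=\langle\varphi,\psi\rangle$.

Put $f=\varphi S^{-1}$ and $W=2(f\varphi^*)_x=2\partial_x^2\log|\det S|$. Applying $i\partial_t-\partial_x^2$ to $fS=\varphi$ gives $if_t=f_{xx}+Wf$. It follows that $\tilde\psi=\psi-f\Omega$ solves this same equation whenever $i\psi_t=\psi_{xx}$ and $d\Omega=\langle\varphi,\psi\rangle$. For two such pairs $(\psi,\Omega)$ one finds
\begin{equation}\label{schur}
\langle\tilde\psi_1,\tilde\psi_2\rangle=\langle\psi_1,\psi_2\rangle-d(\Omega_1^*S^{-1}\Omega_2).
\end{equation}
The pair $(e_j,\chi_j^*)$ is of this kind and produces $U_j$. So $\tilde\omega_j=\omega_j-\chi_jS^{-1}\Omega$ obeys $d\tilde\omega_j=\langle U_j,\tilde\psi\rangle$. Finally, (\ref{lyap}) gives $f_x=-f\Lambda^*-\sum_j\kappa_jU_j\chi_jS^{-1}$. Substituting this yields the last equation of (\ref{lax}) for $(\tilde\psi,\tilde\omega_j)$, and also $(f\varphi^*)_x=\sum_j\kappa_j(|U_j|^2-1)$. $\Box$

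\medskip
A \emph{Gram datum} consists of a row $\varphi=(\varphi_1,\dots,\varphi_N)$ and two $N\times N$ matrices $\Lambda,\Gamma$ with the following properties. The $\varphi_m$ are linearly independent solutions of $i\varphi_t=\varphi_{xx}$. Each is a finite linear combination of terms $x^kt^le^{\theta(p)}$ with $\re p>0$. Moreover,
\[
Q(\partial_x)\varphi=\varphi\Lambda,\qquad \Gamma=\Gamma^*\ge0,\qquad \Lambda^*\Gamma+\Gamma\Lambda=0 .
\]
Here $(\partial_x-ic_j)^{-1}$ is taken by integration from $-\infty$. The case $N=0$ stands for the background.

\begin{Theorem}\label{T1}
For a Gram datum, put $\eta_j=(\partial_x-ic_j)^{-1}\varphi$. Then
\begin{equation}\label{gram}
S=\Gamma+\int_{-\infty}^x\varphi^*\varphi\,dx,\qquad w_j=\frac{\det(S-\eta_j^*\varphi)}{\det S}
\end{equation}
is a smooth solution of (\ref{w}) on $\R^2$.
\end{Theorem}

\pf The matrix $S$ is positive definite. Apply Lemma \ref{L1} with $\chi_j=\bar e_j\eta_j$. The difference of the two sides of (\ref{lyap}) is constant, and it vanishes as $x\to-\infty$. $\Box$

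\medskip
We call (\ref{gram}) a \emph{Gram solution}. Take $\Gamma=I$ and $\varphi_m=e^{\theta_m}$, where $\theta_m=\theta(p_m)+\theta_{m0}$ and the $p_m$ are distinct. The condition on $\Gamma$ says that $Q(p_m)$ is imaginary, that is,
\begin{equation}\label{constraint}
\sum_j\frac{\delta_j|\mu_j|^2}{|p_m-ic_j|^2}=-2 .
\end{equation}
Then (\ref{gram}) is the \emph{$N$-dark soliton}
\begin{equation}\label{owy}
w_j=\det\Big(I-\Big[\frac{p_l-ic_j}{\bar p_m+ic_j}\,\frac{e^{\theta_l+\bar\theta_m}}{p_l+\bar p_m}\Big]\Big)\Big/\det\Big(I+\Big[\frac{e^{\theta_l+\bar\theta_m}}{p_l+\bar p_m}\Big]\Big),
\end{equation}
which for $M=2$ is the main result of \cite{OWY}. In the expansion by principal minors, the terms of the denominator are positive, and those of the numerator differ from them by unimodular factors. Thus $|w_j|\le1$. The next lemma shows what else (\ref{gram}) contains.

\begin{Lemma}\label{L2}
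Let $M\le2$, or let all $\delta_j=-1$. Up to constant phases, a Gram solution either is an $N$-dark soliton, or has a datum in which some $\varphi\xi$ is an eigenfunction of $Q(\partial_x)$ with non-imaginary eigenvalue and is not a pure exponential.
\end{Lemma}

\pf Suppose that $\Gamma\xi=0$ and $\varphi\xi=e^{\theta(p)}$. Make this function the first basis element. Now $U_j$ is the Schur complement of $S$ in the matrix obtained by bordering $S$ with $\chi_j^*$, $\varphi$ and $e_j$. Eliminate the first row and column. By (\ref{schur}) with $N=1$, the effect is to apply $(\partial_x-p)(\partial_x+\bar p)^{-1}$ to $e_j$ and to the other $\varphi_m$. This gives a Gram datum of size $N-1$, and $w_j$ changes by a constant phase. We may therefore assume that no such $\xi$ exists.

At an imaginary $\lambda$ the roots are symmetric under $p\to-\bar p$, and at most one of them, counted with multiplicity, has $\re p>0$. For $M\le2$ this follows from the degree. If all $\delta_j=-1$, it holds because there is an imaginary root between any two consecutive poles $ic_j$. So eigenfunctions with imaginary eigenvalue are pure exponentials.

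If $\Gamma>0$, then $\Lambda$ is skew-adjoint with respect to $\Gamma$, and an orthonormal eigenbasis gives (\ref{owy}). Otherwise $\ker\Gamma$, being $\Lambda$-invariant, contains an eigenvector $\xi$. Then $\varphi\xi$ is not a pure exponential, so its eigenvalue is not imaginary. $\Box$

\medskip
For $M=2$ and simple roots, the typical eigenfunction in the second case is $\beta e^{\theta(p)}+e^{\theta(p')}$ with $Q(p)=Q(p')$. It generates a breather \cite{LZG2}.

\section{Dynamics of dark solutions}

We now start from the differential equations instead of a formula. A smooth solution $w$ of (\ref{w}) on $\R^2$ is called \emph{localized} if
\begin{itemize}
\item[(i)] $w$, $w_x$ and $w_{xx}$ are bounded on $\R^2$;
\item[(ii)] $w_x(\cdot,t)$ is a Schwartz function, locally uniformly in $t$, and $|w_j|\to1$ as $x\to\pm\infty$;
\item[(iii)] $w_x(x,0)=O(e^{-\varepsilon|x|})$ for some $\varepsilon>0$.
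\end{itemize}
The $N$-dark solitons have these properties. By (\ref{w}) the limits $w_j(\pm\infty,t)$ do not depend on $t$. Absorbing a phase into $\mu_j$, we take $w_j(-\infty,t)=1$. Put
\[
n_j=1-|w_j|^2,\qquad J_j=\im(\bar w_jw_{j,x}).
\]
The solution is \emph{dark} if $n_j\ge0$ on $\R^2$ for all $j$. It is \emph{nonradiating} if $\sup_t\|n_j(\cdot,t)\|_1<\infty$ for all $j$. Since $\int n_j\,dx$ is conserved, \emph{a localized dark solution is nonradiating.}

Throughout this section $w$ is localized and nonradiating. Constants $C$, and those implied by $\lesssim$, do not depend on $t$.

\subsection{Estimates at large times}

The hypothesis controls the intensities only, so we first need bounds on the currents $J_j$. For a cutoff $\varrho\in C_c^\infty(\R)$, write $J^\flat=\varrho(-i\partial_x)J$.

\begin{Lemma}\label{L3}
There is a set of \emph{good times} $|t|\ge1$, unbounded in both directions, at which for every $j$ and every fixed $\varrho$:
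\begin{itemize}
\item[(a)] $\|J_j\|_2\lesssim1$;
\item[(b)] $\|\partial_xJ_j^\flat\|_1\lesssim1$;
\item[(c)] $J_j=\partial_xZ_j+r_j$ with $\|Z_j\|_\infty\lesssim1$ and $\|r_j\|_1\lesssim|t|^{3/4}$.
\end{itemize}
\end{Lemma}

\pf We treat $t>0$; negative times are handled in the same way. Fix $j$ and drop the index. Replacing $x$ by $x-2c_jt$, we have $iw_t=w_{xx}+Ww$, with $\|W\|_1+\|W_x\|_\infty\lesssim1$. Then
\begin{equation}\label{cons}
n_t=-2J_x,\qquad J_t=P_x+W_xn,\qquad P=2|w_x|^2+\tfrac12n_{xx}-W .
\end{equation}
The flux $P$ is bounded. Hence $\int_{-\infty}^xJ$ has a bounded time derivative and is $O(1+t)$. Let $m=\int_{-\infty}^xn$, which is bounded. Integration by parts gives $\int mJ\,dx=O(1+t)$, while
\[
\frac d{dt}\int mJ\,dx=-2\int J^2dx-\int nP\,dx+\int mW_xn\,dx=-2\|J\|_2^2+O(1).
\]
Also $|w_x|^2=J^2+\frac14n_x^2+n|w_x|^2$ and $\int n_x^2=-\int nn_{xx}=O(1)$. Therefore $\int_0^T\|w_x\|_2^2\,dt\lesssim1+T$. By averaging, each interval $[T,2T]$ with $T\ge1$ contains a time $t$ at which
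\[
\|w_x(t)\|_2^2+\int_t^{t+1}\|w_x(s)\|_2^2\,ds\lesssim1
\]
for all components at once. These are the good times, and (a) follows.

By (\ref{cons}), $\int_t^{t+1}\partial_xJ^\flat ds$ is bounded in $L^1$, and $\|\partial_t\partial_xJ^\flat\|_1\lesssim1+\|w_x\|_2^2$. Together these give (b).

For (c), let $w^0=w(\cdot,0)$ and $h=w-w^0$. Then $ih_t=h_{xx}+w^0_{xx}+Ww$, and the source is bounded in $L^1$. Duhamel's formula and the $L^1\to L^\infty$ dispersive estimate give
\[
\|h(t)\|_2^2\lesssim\int_0^t\!\!\int_0^t|s-s'|^{-1/2}ds\,ds'\lesssim t^{3/2}.
\]
Now take $Z=\im(\bar w^0w)$ and $r=\im(\bar hw_x)-\im(\bar w^0_xw)$. $\Box$

\subsection{Absence of reflection}

The function $n_j$ is uniformly Lipschitz in $x$ and bounded in $L^1$. So at each time the set $\{|n_j|>1/2\}$ is covered by a bounded number of unit intervals. Take $\vartheta_j=\arg w_j$ off these intervals and interpolate linearly across them, with $\vartheta_j(-\infty)=0$ and $|\vartheta_{j,x}|\lesssim1$. Let $\Theta=\diag(0,\vartheta_1,\dots,\vartheta_M)$, and let $E_0,\dots,E_M$ be the diagonal matrix units. Then $z=e^{i\Theta}y$ satisfies
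\begin{equation}\label{z}
z_x=(A+q)z,\qquad q=\sum_jiJ_jE_j+q_1,\qquad \|q\|_\infty+\|q_1\|_1\lesssim1 .
\end{equation}
The matrix $q$ does not depend on $\lambda$. It is integrable at each time, and it decays exponentially at $t=0$. At good times $\|q\|_2\lesssim1$.

When the roots $p_0,\dots,p_M$ are simple we work in the eigenbasis of $A$. There $A$ becomes $D=\diag(p_l)$, and $iE_j$ becomes a matrix $Y_j(\lambda)$ with
\begin{equation}\label{Y}
(Y_j)_{ll}=\frac{\partial p_l}{\partial c_j}=\frac{-i\kappa_j}{(p_l-ic_j)^2Q'(p_l)} .
\end{equation}
For a set $\cA$ of $k$ indices let $p_\cA=\sum_{l\in\cA}p_l$. Call $\cA$ \emph{leading} if $\re p_\cA$ is maximal among sets of that size. For leading $\cA$, a Volterra equation gives a unique solution of the $k$th exterior power of (\ref{z}) that is asymptotic to $e^{p_\cA x}\bigwedge_{l\in\cA}v(p_l)$ as $x\to-\infty$. It is $O(e^{x\re p_\cA})$ on the whole line. For leading $\cB$ of the same size, its $\cB$-component is $(\sigma_{\cB\cA}+o(1))e^{p_\cB x}$ as $x\to+\infty$. This defines the scattering coefficients $\sigma_{\cB\cA}(\lambda,t)$.

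The propagator of $z$ from time $0$ to time $t$ is bounded in $x$ and tends to $e^{-itA^2}$ at both ends. Therefore
\begin{equation}\label{evol}
\sigma_{\cB\cA}(\lambda,t)=\sigma_{\cB\cA}(\lambda,0)\exp\Big[it\Big(\sum_{l\in\cA}p_l^2-\sum_{l\in\cB}p_l^2\Big)\Big].
\end{equation}

\begin{Lemma}\label{L4}
At good times, $|\int J_j\,dx|\lesssim1$.
\end{Lemma}

\pf Let $\lambda$ range over a small disc far out on the positive axis, and let $p_0$ be the large root. The eigenvectors can be normalized so that their matrix is $I+O(1/\lambda)$. For the solution with $\cA=\{0\}$, the ratios $\zeta=(z_1,\dots,z_M)/z_0$ in the eigenbasis vanish at $-\infty$ and satisfy
\[
|\zeta|_x\le-\gamma|\zeta|+C|q|(1+|\zeta|^2),
\]
where $\gamma$ is as large as we please. Hence $|\zeta|<1$ and $\|\zeta\|_2\lesssim\|q\|_2\lesssim1$. Integrating the equation for $\log z_0$ gives
\[
\log|\sigma_{\{0\}\{0\}}|=\sum_j\re (Y_j)_{00}\int J_j\,dx+O(1).
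\]
The left side is constant in time by (\ref{evol}). The functions $\re(Y_j)_{00}$ of $\lambda$ are linearly independent over $\R$. Indeed, a holomorphic function with zero real part is constant, the right sides of (\ref{Y}) vanish at $p=\infty$, and the functions $(p-ic_j)^{-2}$ are independent. Using $M$ suitable values of $\lambda$ proves the lemma. $\Box$

\medskip
Let $\cX$ be the set of $\lambda$ at which two roots, counted with multiplicity, have equal real parts. It is semialgebraic. It has no interior: otherwise the difference of two roots would be constant, which fails when one of them is continued to the large root. So $\cX$ consists of a finite set $\cX_0$ and finitely many open analytic arcs, called \emph{walls}. We may assume that along each wall the roots are simple, and that the order relations among $0,\re p_0,\dots,\re p_M$ do not change. A \emph{cluster} is a maximal set of indices whose roots have the same real part.

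\begin{Lemma}\label{L5}
On a wall, let $\cK$ be a cluster and let $\cH$ be the set of indices of the roots with larger real part. If $\alpha\ne\beta$ are in $\cK$, then $\sigma_{\cB\cA}=0$ for $\cA=\cH\cup\{\alpha\}$ and $\cB=\cH\cup\{\beta\}$.
\end{Lemma}

\pf Let $I$ be a compact piece of the wall, with analytic parameter $s$, and let $t$ be a good time. Write $\sigma=\sigma_{\cB\cA}$. Functions of $s$ are measured in the Banach algebra $\mathfrak A=H^2(I)\subset C^1(I)$. Choose $\varrho=1$ on $[-k_0,k_0]$, where $k_0=1+\max_{I,l,m}|p_l-p_m|$.

\emph{Step 1: normal form.} Define a matrix $F$ by
\[
F_{lm}=\sum_j(Y_j)_{lm}\Big\{(\partial_x-p_l+p_m)^{-1}(J_j-J_j^\flat)-\frac{J_j^\flat}{p_l-p_m}\Big\},
\]
where the inverse is a Fourier multiplier and the last term is omitted for $l=m$. By Plancherel's theorem and Lemma \ref{L3}(a), $F$ is bounded in $H^1(\R;\mathfrak A)$. Moreover,
\[
F_x-DF+FD=\sum_jJ_jY_j-d+O\Big(\sum_j|\partial_xJ_j^\flat|\Big),\qquad d=\sum_jJ_j^\flat\diag Y_j .
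\]
The substitution $z=e^F\zeta$ therefore gives
\[
\zeta_x=(D+d+R)\zeta,\qquad \|R\|_{L^1(\R;\mathfrak A)}\lesssim1 .
\]
Indeed, $R$ consists of terms bounded by $|q_1|$, by $|\partial_xJ_j^\flat|$ and by $|F|(|F|+|F_x|+|q|)$. Since $F\to0$ at both ends, $\sigma$ is unchanged.

Let $d_\cC=\sum_{l\in\cC}d_{ll}$, and let $R$ also denote its action on the exterior power. Volterra iteration gives
\begin{equation}\label{series}
\sigma(s,t)=\sum_{n\ge1}\ \sum_{\cC_1,\dots,\cC_{n-1}}\int_{x_1<\dots<x_n}e^{\Xi}\prod_{m=1}^nR_{\cC_m\cC_{m-1}}(x_m)\,dx_1\cdots dx_n ,
\end{equation}
\[
\Xi=p_\cA x_1+\sum_{m=1}^{n-1}p_{\cC_m}(x_{m+1}-x_m)-p_\cB x_n+\int_\R d_{\cC(x)}(x)\,dx .
\]
Here $\cC_0=\cA$, $\cC_n=\cB$, and $\cC(x)=\cC_m$ on $(x_m,x_{m+1})$, with $x_0=-\infty$ and $x_{n+1}=\infty$. Without the factor $e^\Xi$, the $n$th term is absolutely bounded by $C^n/n!$ in $\mathfrak A$. By Lemma \ref{L3}(c),
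\begin{equation}\label{var}
\sum_{m=0}^n\Big|\int_{x_m}^{x_{m+1}}J_j^\flat dx\Big|\lesssim n+|t|^{3/4}.
\end{equation}

\emph{Step 2: the case $\re p_\alpha\ne0$.} As $\cA$ and $\cB$ are leading, (\ref{var}) gives $\re\Xi\le C(n+|t|^{3/4})$. Hence $|\sigma(s,t)|\lesssim e^{C|t|^{3/4}}$ at good times. But $\im(p_\alpha^2-p_\beta^2)=2\re p_\alpha\,\im(p_\alpha-p_\beta)\ne0$. By (\ref{evol}), a nonzero $\sigma$ would grow exponentially in one time direction. So $\sigma=0$.

\emph{Step 3: the case $\re p_\alpha=0$.} Write $p_l=ik_l$ for $l\in\cK$, and put $\omega=k_\alpha^2-k_\beta^2$. By (\ref{Y}), $d_{ll}$ is imaginary for $l\in\cK$. The leading sets are the $\cH\cup\{l\}$ with $l\in\cK$. Any other set $\cC$ of this size has $\re(p_\cC-p_\cH)\le-\gamma$ on $I$, for some $\gamma>0$. Let $L$ be the length of the set $\mathcal N$ of those $x$ for which $\cC(x)$ is not leading. Then $\Xi=\Xi_0+i\Phi$, where
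\[
\Xi_0=\int_\R d_\cH\,dx+\int_{\mathcal N}(p_{\cC(x)}-p_\cH+d_{\cC(x)}-d_\cH)\,dx,\qquad
\Phi=\sum_{l\in\cK}\ell_lk_l(s)+g(s).
\]
Here the $\ell_l$ are real numbers, $g$ is real, and $\|g\|_{C^2(I)}\lesssim n+|t|^{3/4}$ by (\ref{var}). Lemmas \ref{L3}(a) and \ref{L4} give
\[
\|e^{\Xi_0}\|_{C^1(I)}\lesssim(1+L)e^{C\sqrt L-\gamma L}\lesssim1 .
\]

The derivative $\omega'$ is not in the span of the $k_l'$. Otherwise $k_\alpha^2-k_\beta^2$ would be an affine function of the roots. On continuing $p_\alpha$ to the large root, the first would grow like $\lambda^2$ and the second at most like $\lambda$. Consequently $t\omega'+\sum\ell_lk_l'$ lies in a fixed finite-dimensional space of analytic functions, and its norm is at least a constant times $|t|$, uniformly in the $\ell_l$. We claim that for fixed $n$,
\begin{equation}\label{osc}
\sup\Big|\int_Ih(s)\,e^{i(t\omega+\Phi)}ds\Big|\to0\qquad\text{as }t\to\infty\text{ through good times},
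\end{equation}
where the supremum is over $\|h\|_{C^1}\le1$ and over all $x_m$ and $\cC_m$. To see this, take any sequence of such data with $t\to\infty$, and divide $(t\omega+\Phi)'$ by the norm just mentioned. The contribution of $g$ tends to zero in $C^1$, so a subsequence converges in $C^1$ to a nonzero analytic function. Remove short intervals around its finitely many zeros and integrate by parts on the rest. The integrals then tend to zero, apart from the length removed, which is arbitrarily small. This proves (\ref{osc}).

By (\ref{evol}), for any $h\in C^1(I)$,
\[
\int_Ih(s)\sigma(s,0)\,ds=\int_Ih(s)\sigma(s,t)e^{it\omega}ds .
\]
Insert (\ref{series}) on the right. The $n$th term is $O(C^n/n!)$, and it tends to zero by (\ref{osc}). So the left side vanishes, and $\sigma=0$. $\Box$

\subsection{Completeness}

\begin{Lemma}\label{L6}
The solution $w$ has a Darboux matrix $G$, and $G(-\bar\lambda)^*HG(\lambda)=H$.
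\end{Lemma}

\pf For $\lambda\notin\cX$, number the roots by decreasing real part. At a fixed time, call $G(x)$ \emph{normalized} if $G_x=A_wG-GA$, if $G$ is bounded on $\R$, and if $G\to I$ as $x\to-\infty$. Then $\det G=1$. The quotient of two normalized matrices has the form $e^{xA}Ke^{-xA}$, is bounded, and tends to $I$. Hence $K=I$, and $G$ is unique. By (\ref{sym}), the same argument applies to $H^{-1}G(-\bar\lambda)^*HG(\lambda)$ and gives the stated identity. If $G$ is normalized at $t=0$, then the right side of (\ref{GPsi}) is normalized at every time, because the time propagator is bounded in $x$ and tends to $e^{-itA^2}$ as $x\to-\infty$. It remains to prove rationality.

\emph{Step 1: large $\lambda$.} Fix $t$. The eigenvector matrix is $I+O(1/\lambda)$, so in the eigenbasis the potential is $q+O(|q|/|\lambda|)$. The substitution $z=e^{i\Theta}z_1$ removes the diagonal of $q$. What remains of $q$ is an off-diagonal matrix $q_2$, supported in row $0$ and column $0$, with $q_{2,x}\in L^1$. Next put $z_1=(I+F)z_2$, where $F_{lm}=-(q_2)_{lm}/(p_l-p_m)=O(1/\lambda)$ for $l\neq m$ and $F_{ll}=0$. This leaves a potential $R$ with $\|R\|_1=O(1/\lambda)$.

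Solve $K_x=(D+R)K-KD$ by a Neumann series starting from $I$. The $(l,m)$ entry is integrated from $+\infty$ if $l<m$, and from $-\infty$ otherwise. The result is $I+O(1/\lambda)$ and tends to $I$ as $x\to-\infty$. Undoing the substitutions, we find that a normalized $G$ exists for all large $\lambda\notin\cX$, and that $G=I+O(1/\lambda)$ uniformly in these $\lambda$.

\emph{Step 2: a local formula at $t=0$.} Near any $\lambda_0\in\mathbb C$ there are solutions $G_\pm$ of $G_x=(A+q)G-GA$ which are holomorphic in $\lambda$ and tend to $I$ as $x\to\pm\infty$. This is the conjugation lemma of \cite{MZ}, and we recall its proof for $G_-$. Choose $\gamma\in(0,\varepsilon)$ different from all $\re(p_l-p_m)$ at $\lambda_0$. Split the spectrum of the map $K\mapsto AK-KA$ along the line $\re=\gamma$. Integrate the left part from $-\infty$ and the right part from $-x_0$. For large $x_0$ this is a contraction for $G_--I$ in the norm $\sup_{x\le-x_0}e^{-\gamma x}|\cdot|$.

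The matrix $T=G_+(0)^{-1}G_-(0)$ is holomorphic and invertible, and $G_-e^{xA}=G_+e^{xA}T$. So for leading sets, $\sigma_{\cB\cA}$ is the $(\cB,\cA)$ minor of $T$ in the eigenbasis. For $\lambda\notin\cX$, a normalized matrix exists exactly when there is a unipotent upper triangular $P$ for which $TP$ is lower triangular. In that case
\begin{equation}\label{LU}
G=e^{-i\Theta}G_-\,e^{xA}Pe^{-xA}.
\end{equation}
The condition is that the leading principal minors $\sigma_{\cA\cA}$ are nonzero. Call a component of $\mathbb C\setminus\cX$ \emph{regular} if none of these minors vanishes identically on it. Then $G$ is meromorphic on that component. Unbounded components are regular by Step 1.

\emph{Step 3: continuation.} Suppose that one side of a wall is regular. The ordering of the roots on either side refines the ordering of the clusters on the wall. So the minors $T_{\cH\cH}$ belonging to initial unions of clusters do not vanish identically. Near a point of the wall, block Gaussian elimination gives a meromorphic $P$, block upper triangular with identity diagonal blocks, such that $TP$ is block lower triangular. The entries of the diagonal block of $TP$ belonging to $\cK$ are $\pm T_{\cB\cA}/T_{\cH\cH}$, in the notation of Lemma \ref{L5}. By that lemma the off-diagonal ones vanish on the wall, and hence identically.

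Thus the same $P$ serves in (\ref{LU}) on both sides. The other side is regular too, and $G$ is meromorphic across the wall. Since $\mathbb C\setminus\cX_0$ is connected, $G$ is meromorphic on all of it.

Finitely many sectors meet at a point $\lambda_0\in\cX_0$. In each of them $G(0,0,\lambda)$ is a rational expression in the roots and in holomorphic functions of $\lambda$. It is therefore meromorphic in a fractional power of $\lambda-\lambda_0$. So $G$ grows at most like a power of $|\lambda-\lambda_0|^{-1}$, and has at worst a pole there. With Step 1, this shows that $G(0,0,\lambda)$ is rational. By (\ref{GPsi}) and Step 1 again, $G(x,t,\lambda)$ is rational for all $(x,t)$ and equals $I$ at infinity. $\Box$

\medskip
We shall use the following realization theorem \cite{AG}. Let $G(\lambda)$ be rational, with $G(\infty)=I$ and $G(-\bar\lambda)^*HG(\lambda)=H$. Then $G$ has a minimal realization of the form (\ref{G}), with constant matrices $\Lambda$, $\Pi_0$ and an invertible $S_0=S_0^*$ which satisfy (\ref{lyap}). Minimality means that $\Pi_0$ annihilates no eigenvector of $\Lambda$, and $\Pi_0S_0^{-1}$ annihilates no eigenvector of $\Lambda^*$.

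\begin{Theorem}\label{T2}
Let $M\ge1$ and the signs $\delta_j$ be arbitrary, and let the $c_j$ be distinct. Every localized nonradiating solution of (\ref{w}) is a Gram solution (\ref{gram}), up to a constant phase in each component. In particular, this holds for every localized dark solution.
\end{Theorem}

\pf We first move the poles of the Darboux matrix. Let $\pi_1,\pi_2,\dots$ be the poles of the rational vector $G(0,0,Q(p))v(p)$ in $\re p>0$, with multiplicity. Put $r(p)=\prod_m(p-\pi_m)/(p+\bar\pi_m)$. The matrix $r(A(\lambda))$ is rational in $\lambda$, and by (\ref{sym}) it satisfies the identity of Lemma \ref{L6}. Its value at infinity is $\Delta=\diag(1,r(ic_1),\dots,r(ic_M))$, and $|r(ic_j)|=1$. So $\Delta^{-1}G\,r(A)$ is a Darboux matrix of the solution $r(ic_j)w_j$, and it satisfies the same identity. After this change of phases we may assume that
\begin{equation}\label{nopole}
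G(0,0,Q(p))v(p)\quad\text{has no pole in }\re p>0 .
\end{equation}

Realize $G(0,0,\lambda)$ minimally by $\Lambda,\Pi_0,S_0$. Let $\Pi$ and $S$ be as in Lemma \ref{L1}, with the values $\Pi_0$ and $S_0$ at the origin. The matrix $\Pi$ solves a system with constant coefficients. Putting $\Lambda$ in triangular form shows that its entries are combinations of terms $x^kt^le^{\theta(p)}$, where the $p$ are roots at eigenvalues of $\Lambda$. No such $p$ equals $ic_j$. Hence, within this class of functions, $e_j\chi_j=(\partial_x-ic_j)^{-1}\varphi$ and $Q(\partial_x)\varphi=\varphi\Lambda$. The vectors $\xi$ with $\varphi(\cdot,0)\xi\equiv0$ thus form a $\Lambda$-invariant space which $\Pi_0$ annihilates. By minimality this space is zero, so the $\varphi_m$ are independent.

Next we show that all exponents $p$ in $\varphi$ have $\re p\ge0$. Consider
\[
\Omega(p)=(Q(p)+\Lambda^*)^{-1}\Pi_0^*Hv(p).
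\]
By the proof of Lemma \ref{L1}, $\Omega(p)=\int_{-\infty}^0\varphi(x,0)^*e^{px}dx$ for large $\re p$. So an exponent of $\varphi$ with negative real part gives $\Omega$ a pole $p_1$ with $\re p_1>0$. Let $\xi\neq0$ be the leading Laurent coefficient there. Since $(Q(p)+\Lambda^*)\Omega$ is regular at $p_1$, $\xi$ is an eigenvector of $\Lambda^*$. Since $Gv=v-\Pi_0S_0^{-1}\Omega$, (\ref{nopole}) gives $\Pi_0S_0^{-1}\xi=0$. This contradicts minimality.

Consider the largest interval around $x=0$ on which $\det S(x,0)\ne0$. There Lemma \ref{L1} gives a solution $\tilde w$, with Darboux matrix $\tilde G$ and fundamental solution $\tilde\Psi$. As $\tilde G=G$ at the origin, (\ref{GPsi}) gives $G\tilde G^{-1}=\Psi\tilde\Psi^{-1}$. The right side is entire in $\lambda$, and the left side tends to $I$ at infinity. Thus $\Psi=\tilde\Psi$ and $w=\tilde w$ on the interval. In particular $2\partial_x^2\log|\det S|=W$ is bounded, so $\det S$ cannot vanish at a finite endpoint. Hence $S(x,0)$ is invertible for all $x$.

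For $\xi\ne0$, the function $\varphi\xi$ is not square integrable on $x>0$. So $\xi^*S(x,0)\xi$ increases to $+\infty$ with $x$. By compactness of the unit sphere, $S(x,0)>0$ for large $x$, and by invertibility this holds for all $x$. It follows that $\int_{-\infty}^0|\varphi\xi|^2dx\le\xi^*S_0\xi<\infty$. Therefore all exponents have $\re p>0$, and $\Gamma=S(-\infty,0)\ge0$ exists. Letting $x\to-\infty$ in (\ref{lyap}) gives $\Lambda^*\Gamma+\Gamma\Lambda=0$.

We have obtained a Gram datum, and $S$ is given by (\ref{gram}) on all of $\R^2$. It is invertible everywhere, so the identity $G\tilde G^{-1}=\Psi\tilde\Psi^{-1}$ now gives $w=\tilde w$ on $\R^2$. $\Box$

\medskip
We add three remarks. The first concerns the hypotheses. Exponential decay is required at one time only, and nothing is assumed about eigenvalues, their multiplicities, or spectral singularities. That the solution depends on finitely many parameters is a conclusion. The bounds in (i) are assumed, not derived.

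The second remark concerns two components. By Lemma \ref{L2}, a localized dark solution is the $N$-dark-dark soliton of \cite{OWY} unless its datum contains an eigenfunction of breather type. The same holds for the defocusing system with any number of components.

The third remark concerns the scalar defocusing equation. Its two roots satisfy $(p-ic_1)(p'-ic_1)=\kappa_1<0$, so they never both lie in $\re p>0$. The second case of Lemma \ref{L2} cannot occur. Thus, for localized solutions of that equation, being dark, being nonradiating and being an $N$-dark soliton are equivalent. We now show that this equivalence fails for two components.

\section{Dark-dark-soliton bound states}

Let $M=2$. Suppose that (\ref{constraint}) has two solutions with the same imaginary part,
\begin{equation}\label{two}
p_0=a_0+ib,\qquad p_*=a_*+ib,\qquad a_*>2a_0>0 .
\end{equation}
This requires mixed nonlinearities. It holds in the example of a bound state in \cite{OWY}, where $\delta_1=1$, $\delta_2=-1$, $\mu_1=1$, $\mu_2=2$, $c_1=0$, $c_2=1/2$ and $b=0$. There $a_*^2$ and $a_0^2$ are $(5\pm\sqrt{17})/8$.

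In this section $\xi=x+2bt$ is the co-moving coordinate. The dip of a single dark soliton with parameter $p=a+ib$ is
\[
D_j(p,\xi)=\frac{a^2}{|p-ic_j|^2}\,\mathrm{sech}^2(a\xi).
\]
We begin with breathers which are close to the soliton $p_*$ and have exactly its velocity.

\begin{Lemma}\label{L7}
There is a real $b'\neq c_1,c_2$ and, for all small $\epsilon>0$, there are numbers $p=p(\epsilon)\ne p_*$ and $p'=p'(\epsilon)$ such that
\[
Q(p)=Q(p'),\qquad \re p'=\epsilon^2,\qquad \re[\theta(p)-\theta(p')]=\re(p-p')\,\xi ,
\]
and $(p,p')\to(p_*,ib')$ as $\epsilon\to0$.
\end{Lemma}

\pf The roots at the imaginary point $\lambda_*=Q(p_*)$ are $p_*$, $-\bar p_*$ and an imaginary root $ib'$. They are simple. Let $p(\lambda)$ and $p'(\lambda)$ be the branches through $p_*$ and $ib'$. The velocity condition reads
\[
\mathcal F(\lambda):=\re p\,(\im p-b)-\re p'\,(\im p'-b)=0 .
\]
For fixed $b$, (\ref{constraint}) is a quadratic equation in $a^2$ with two distinct roots. They are therefore simple, which gives $\re Q'(p_*)\ne0$. On the imaginary $\lambda$-axis $\re p'=0$, so at $\lambda_*$ we have $\partial\mathcal F/\partial\im\lambda=a_*\re(1/Q'(p_*))\ne0$. Hence $\mathcal F=0$ is a curve crossing that axis transversally. As $Q'(ib')$ is real and nonzero, $\re p'$ is a local coordinate on the curve. $\Box$

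\begin{Theorem}\label{T3}
Assume (\ref{two}). For every $K\ge1$ and $\rho>0$ there are a localized Gram solution, a constant $C$, and points $\xi_0<\dots<\xi_K$ with gaps larger than $1/\rho$, such that for $j=1,2$ and all $(x,t)$,
\begin{equation}\label{dark}
0<1-|w_j|^2\le Ce^{-2a_0|\xi|},
\end{equation}
\begin{equation}\label{profile}
\Big|1-|w_j|^2-D_j(p_0,\xi-\xi_0)-\sum_{m=1}^KD_j(p_*,\xi-\xi_m)\Big|<\rho .
\end{equation}
For $K\ge2$ and small $\rho$, this solution is not of the form (\ref{owy}).
\end{Theorem}

\pf For $1\le m\le K$ let $p_m=p(\epsilon_m)$ and $p_m'=p'(\epsilon_m)$. With constants $\beta_m>0$, take the Gram datum
\[
\varphi_0=\beta_0e^{\theta(p_0)},\qquad \varphi_m=\beta_me^{\theta(p_m)}+e^{\theta(p_m')},\qquad \Gamma=\diag(1,0,\dots,0).
\]

\emph{Step 1: expansion.} For $s\in\{0,1\}^{K+1}$, let $P_s$ contain $p_0$ if $s_0=1$. For each $m\ge1$, let it contain $p_m$ if $s_m=1$ and $p_m'$ if $s_m=0$. Expanding (\ref{gram}) in rows and columns gives
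\[
w_j=\frac{\sum g_{ss'}T_{ss'}}{\sum T_{ss'}},\qquad
g_{ss'}=\frac{\prod_{\tilde z\in P_{s'}}(ic_j-\tilde z)}{\prod_{z\in P_s}(\bar z+ic_j)} .
\]
The sums are over pairs with $s_0=s_0'$. The term $T_{ss'}$ is an exponential times the Cauchy determinant of $1/(\bar z+\tilde z)$, with $z\in P_s$ and $\tilde z\in P_{s'}$. The factors $g_{ss'}$ are bounded uniformly in small $\epsilon_m$, and $|g_{ss}|=1$.

Divide all terms by the one with $s=s'=0$. By Cauchy's formula and Lemma \ref{L7},
\[
T_s:=T_{ss}=\prod_mV_m^{s_m}\prod_{l<m}\gamma_{lm}^{s_ls_m},\qquad V_m=e^{2\nu_m(\xi-X_m)}.
\]
Here $\nu_0=a_0$, $\nu_m=\re(p_m-p_m')$, and the $X_m$ can be prescribed freely through the $\beta_m$. With $B(p,q)=|p-q|^2/|p+\bar q|^2$,
\[
\gamma_{0m}=\frac{B(p_0,p_m)}{B(p_0,p_m')},\qquad
\gamma_{lm}=\frac{B(p_l,p_m)B(p_l',p_m')}{B(p_l,p_m')B(p_l',p_m)}\quad(l\ge1).
\]
Put $T=\sum_sT_s$.

Set $X_0=0$, and choose $X_1,\epsilon_1,X_2,\epsilon_2,\dots$ in this order. Each $X_m$ is taken large and each $\epsilon_m$ small, depending on all earlier choices. We write $C_m$ for constants that depend only on the background, $b$, $K$ and $\epsilon_1,\dots,\epsilon_m$. Fix $\nu\in(2a_0,a_*)$. We may assume $\nu_m\ge\nu$ for $m\ge1$.

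As $\epsilon_m\to0$, $\gamma_{0m}$ tends to $B(p_0,p_*)\in(0,1)$, and $\gamma_{lm}$ tends to $B(p_l,p_*)/B(p_l',p_*)$. The last number is positive, and it is less than $1$ for small $\epsilon_l$. So we can arrange that
\begin{equation}\label{gam}
C_l^{-1}\le\gamma_{lm}\le1\qquad(l<m).
\end{equation}

\emph{Step 2: the diagonal terms are strictly dark.} Let $T_s$ be the largest diagonal term, and let $\hat s$ differ from $s$ in the zeroth entry only. By (\ref{gam}), $T_{\hat s}\ge C_0^{-1}e^{-2a_0|\xi|}T_s$. Also $g_{\hat s\hat s}/g_{ss}=[(ic_j-p_0)/(\bar p_0+ic_j)]^{\pm1}\ne1$. Therefore
\begin{equation}\label{margin}
T^2-\Big|\sum_sg_{ss}T_s\Big|^2=\frac12\sum_{s,s'}|g_{ss}-g_{s's'}|^2T_sT_{s'}\ge C_0^{-1}e^{-2a_0|\xi|}T^2 .
\end{equation}

\emph{Step 3: the oscillating terms are smaller.} Let $s\ne s'$ differ on the index set $\mathcal D\subset\{1,\dots,K\}$, and let $m=\max\mathcal D$. By symmetry assume $s_m=1$ and $s_m'=0$. Let $z_k$ and $\tilde z_k$ be the elements of $P_s$ and $P_{s'}$ with label $k$. In Cauchy's formula the factors with a label outside $\mathcal D$ cancel, and
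\[
\frac{|T_{ss'}|^2}{T_sT_{s'}}=\prod_{k,l\in\mathcal D}\frac{|z_k+\bar z_l|\,|\tilde z_k+\bar{\tilde z}_l|}{|\bar z_k+\tilde z_l|^2}\le C_{m-1}\epsilon_m^2 .
\]
Indeed, the numerator contains $2\re p_m'=2\epsilon_m^2$, while no $z_k$ equals $p_m'$, so that $\re z_k\ge C_{m-1}^{-1}$.

Put $u=|\xi-X_m|$. We claim that
\begin{equation}\label{min}
\min(T_s,T_{s'})\le C_{m-1}e^{-4a_0u}\,T .
\end{equation}
In each case we compare a term with the one obtained by changing a single entry, and use (\ref{gam}).
\begin{itemize}
\item If $\xi\le X_m$, then $T_s\le V_mT\le e^{-2\nu u}T$.
\item If $\xi>X_m$ and $s_l'=0$ for all $l>m$, then $T_{s'}\le C_{m-1}V_m^{-1}T\le C_{m-1}e^{-2\nu u}T$.
\item If $\xi>X_m$ and $s_l'=1$ for some $l>m$, then $T_{s'}\le\min(V_l,C_mV_m^{-1})T$. Let $L=X_{m+1}-X_m$. For $u\le L/2$ we have $V_l\le e^{-2\nu u}$. For $u>L/2$ we have $C_me^{-2\nu u}\le e^{-4a_0u}$, because $\nu>2a_0$ and $X_{m+1}$ is chosen large after $\epsilon_m$.
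\end{itemize}
This proves (\ref{min}), and hence
\[
|T_{ss'}|\le C_{m-1}\epsilon_me^{2a_0X_m}\,e^{-2a_0|\xi|}\,T .
\]
Since $\epsilon_m$ is chosen after $X_m$, the sum of all oscillating terms can be made an arbitrarily small multiple of $e^{-2a_0|\xi|}T$. With (\ref{margin}) this gives $|w_j|<1$ everywhere.

The denominator of $w_j$ is at least $T/2$, and all terms are exponentials bounded by a multiple of $T$. So all derivatives of $w_j$ are bounded. As $\xi\to\pm\infty$ one term dominates, and all others are $O(e^{-2a_0|\xi|})$ relative to it. This gives the upper bound in (\ref{dark}) and shows that $w$ is localized.

\emph{Step 4: the profile.} If $s_l=0$ and $s_{l+1}=1$ for some $l$, then $T_s\le\min(V_{l+1},C_lV_l^{-1})T$. This is uniformly small compared with $T$ when $X_{l+1}$ is large. So only the terms with $s=(1,\dots,1,0,\dots,0)$ matter. The ratios of consecutive ones are $e^{2\nu_m(\xi-\xi_m)}$, where $\xi_0=0$ and $X_m\le\xi_m\le X_m+C_{m-1}$. Since the $\xi_m$ are far apart, at any $\xi$ all but two consecutive terms are negligible. For $|g|=1$ and $V=e^{2a\xi}$,
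\[
1-\Big|\frac{1+gV}{1+V}\Big|^2=\frac{|1-g|^2}4\,\mathrm{sech}^2(a\xi).
\]
The ratio $g$ of consecutive factors $g_{ss}$ is $(ic_j-p_0)/(\bar p_0+ic_j)$ for $m=0$. For $m\ge1$ it tends to $(ic_j-p_*)/(\bar p_*+ic_j)$ as $\epsilon_m\to0$, and $\nu_m\to a_*$. This proves (\ref{profile}).

Finally, a solution (\ref{owy}) which satisfies (\ref{dark}) has all its soliton velocities equal to $-2b$. Its parameters then lie in $\{p_0,p_*\}$, so $\int n_j\,dx$ is at most $\int[D_j(p_0,\xi)+D_j(p_*,\xi)]\,d\xi$. For $K\ge2$ and small $\rho$, (\ref{dark}) and (\ref{profile}) give a larger value. $\Box$

\medskip
At fixed $\xi$ these states are quasi-periodic in time, and by (\ref{profile}) the oscillation of their intensities is as small as we wish. They do not contradict the count in \cite{OWY}, which is correct for the formula (\ref{owy}) and its stationary bound states. They show that the count does not extend to dark solutions of the equations. The mechanism is the inequality $a_*>2a_0$. The oscillating tail of each breather decays roughly like $e^{-a_*|\xi|}$, and it stays inside the shadow $e^{-2a_0|\xi|}$ of the wide soliton.

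\section{Summary and discussion}

We have shown that Gram determinants describe all localized dark solutions of the integrable coupled NLS equations on plane waves with distinct wavenumbers, and more generally all localized nonradiating ones. This holds for any number of components and any signs of the nonlinearities. For two components, breathers are the only thing that must be added to the $N$-dark-dark solitons of \cite{OWY}. They do have to be added, since in the mixed case they produce everywhere-dark bound states with any number of dips.

Theorem \ref{T2} gives a necessary form. We have not determined exactly which Gram data yield localized or dark solutions. In particular, the construction of Section 4 needs two dark solitons of equal velocity, which the defocusing Manakov model does not have. Whether every localized dark solution of that model is of the form (\ref{owy}) remains open.

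It would also be of interest to relax the decay in (iii), where infinitely many shallow solitons may enter, and to allow equal wavenumbers or vanishing backgrounds in some components, where bright-dark solitons must be included.

\end{document}
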